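\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\LAT}{\operatorname{LAT}}
\newcommand{\LTS}{\operatorname{LTS}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\RR}{\mathbb{R}}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\title{Free Lie Admissible Triple Algebras:\\ Subalgebras and Independence on Symmetric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

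\begin{document}
\maketitle

\begin{abstract}
The vector fields on a symmetric space form a Lie admissible triple algebra under the canonical connection. Munthe-Kaas and Stava found, in characteristic zero, a basis of rooted trees and triple brackets for the free algebra of this type. We strengthen their theorem in two directions. First, such a basis exists over every commutative ring, and all subalgebras of free algebras are again free precisely when the ring is a field of characteristic different from $2$. Second, we decide when the basis stays linearly independent after vector fields are substituted for the generators. On a Riemannian symmetric space the first relation occurs at an order between $2r$ and $48r+291$, where $r$ is the largest rank of a non-flat irreducible factor. The basis is independent on a family of such spaces if and only if $r$ is unbounded. For the spheres and the hyperbolic spaces we determine all common relations and give a basis of the quotient.

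\medskip
\noindent\emph{Key words:} Lie admissible triple algebra; connection algebra; symmetric space; Nielsen--Schreier property; elementary differential

\noindent\emph{2020 Mathematics Subject Classification:} 17A50; 17D25; 53C35; 53C05; 05C05
\end{abstract}

\section{Introduction}

Series expansions of flows and of numerical integrators are built from iterated covariant derivatives of vector fields. In Euclidean space two facts underlie this calculus. The rooted trees are a basis of the free pre-Lie algebra \cite{CL,DL}, and the corresponding elementary differentials are linearly independent when all dimensions are allowed \cite{Butcher}. The first fact provides a normal form. The second shows that the normal form cannot be reduced further, so that comparing coefficients gives necessary order conditions.

On a symmetric space, pre-Lie algebras are replaced by Lie admissible triple (LAT) algebras. These appear as G-algebras in work of Golubchik and Sokolov \cite{GS}, who related them to $\mathbb Z_2$-graded Lie algebras. Munthe-Kaas and Stava \cite{MKS}, motivated by the integrators of \cite{MK}, constructed a basis $\cB$ of the free LAT algebra in characteristic zero. Stava \cite{Stava} extended the construction to the connection algebras of reductive homogeneous spaces. Both results concern the abstract free algebra. They do not describe its subalgebras, nor do they decide whether the vector fields on given spaces satisfy further relations. We take up these two questions.

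Our first main result, Theorem~\ref{th:sub}, extends the basis theorem from the free LAT algebra to every one of its subalgebras, and determines exactly the ground rings over which this is possible: they are the fields of characteristic different from $2$. For Lie algebras, freeness of subalgebras is the theorem of Shirshov and Witt \cite{Shirshov,Witt}. Dotsenko and Umirbaev \cite{DU} proved it for pre-Lie algebras and for Lie admissible algebras; see \cite{DZ} for a more recent example. Their criterion requires characteristic zero. LAT algebras lie between these two varieties, but the property does not pass to intermediate varieties in any formal way, and our proof is of a different kind. It also shows that the commutator Lie algebra of a free LAT algebra is free, in analogy with \cite{Chapoton}.

Our second main result, Theorem~\ref{th:rank}, replaces linear independence in the free algebra by linear independence on a given Riemannian symmetric space. The order up to which it holds is determined, within a constant factor, by the largest rank of a non-flat irreducible factor. In contrast to the Euclidean theory, large dimension does not suffice. In particular $\cB$ is redundant on the spheres and on the hyperbolic spaces, and Theorem~\ref{th:sphere} gives the basis that replaces it there.

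Section~\ref{sec:conn} fixes notation and Section~\ref{sec:results} states the results. In Section~\ref{sec:env} we construct a flat connection on the Lie envelope of a LAT algebra, and use it to prove the basis theorem over every commutative ring, independently of the proof in \cite{MKS}. Subalgebras are treated in Section~\ref{sec:sub}, elementary differentials in Sections~\ref{sec:elem} and~\ref{sec:rank}, and spheres in Section~\ref{sec:sphere}. Two technical lemmas are proved in the appendices.

\section{The connection algebra}\label{sec:conn}

Let $K$ be a nonzero commutative ring with unit. In a $K$-algebra $(A,\rhd)$ put
\[
L_xy=x\rhd y,\qquad [x,y]_J=x\rhd y-y\rhd x,\qquad R(x,y)=[L_x,L_y]-L_{[x,y]_J},
\]
and write $[x,y,z]=R(x,y)z$.

\begin{Definition}[\cite{MKS}]
The algebra $A$ is a \emph{LAT algebra} if
\begin{gather}
[x,y,z]+[y,z,x]+[z,x,y]=0,\label{eq:lat1}\\
w\rhd[x,y,z]=[w\rhd x,y,z]+[x,w\rhd y,z]+[x,y,w\rhd z].\label{eq:lat2}
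\end{gather}
\end{Definition}

Equation \eqref{eq:lat1} is the Jacobi identity for $[\,,\,]_J$, and we denote the resulting Lie algebra by $A_J$. By \eqref{eq:lat2} each $L_w$ is a derivation of the triple bracket, hence so is each $R(x,y)$. Together with \eqref{eq:lat1} and $R(x,x)=0$, this says that $A$ is a \emph{Lie triple system}.

A \emph{locally symmetric space} is a connected manifold $M$ with a torsion free connection $\nabla$ whose curvature is parallel. Its vector fields form a real LAT algebra with $X\rhd Y=\nabla_XY$, and $R$ is the curvature tensor. Each tangent space $T_oM$ is thus a Lie triple system, and parallel transport identifies these systems with each other.

As in \cite{MKS}, words act on $A$ by the recursion
\begin{equation}\label{eq:word}
(x_1\cdots x_k)\rhd z=x_1\rhd\big((x_2\cdots x_k)\rhd z\big)-\sum_{i=2}^k\big(x_2\cdots(x_1\rhd x_i)\cdots x_k\big)\rhd z,
\end{equation}
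the empty word acting as the identity. For vector fields this is $(\nabla^kz)(x_1,\dots,x_k)$. If $\mathbb Q\subset K$, then $\s(x_1\cdots x_k)$ denotes the average of a word over all permutations of its letters.

\section{Trees, subalgebras and elementary differentials}\label{sec:results}

Let $\LAT(\cC)$ be the free LAT algebra on a set $\cC$ of \emph{colours}. It is graded by the degree in $\cC$, which we also call the \emph{order}. We write $\LTS(S)$ and $\Lie(S)$ for the free Lie triple system and the free Lie algebra on $S$.

\subsection{Bases for the free algebra and its subalgebras}

\begin{Definition}[\cite{MKS}]\label{def:hall}
A \emph{Hall triple set} $H(S)$ is a totally ordered set of iterated triple brackets in the letters $S$, such that $S\subset H(S)$, words with fewer letters come first, and $[u,v,w]\in H(S)$ exactly when
\begin{itemize}\itemsep=0pt
\item $u,v,w\in H(S)$ and $u>v\le w$, and
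\item $u$ is a letter, or $u=[a,b,c]$ with $c\le v$.
\end{itemize}
\end{Definition}

Define sets of formal expressions $S$ and $\cB=\cB(\cC)$ by
\begin{equation}\label{eq:B}
\cB=H(S),\qquad S=\{(b_1\cdots b_k)\rhd c\mid k\ge0,\ b_1\le\dots\le b_k\text{ in }\cB,\ c\in\cC\}.
\end{equation}
This is a recursion on the order, the total ordering of $\cB$ being extended at each step. An element of $S$ is a \emph{tree} with \emph{root} $c$ and \emph{branches} $b_i$.

\begin{Theorem}\label{th:basis}
Over every commutative ring, $\LAT(\cC)$ is the free Lie triple system on $S$, and $\cB$ is a basis of it. If $\mathbb Q\subset K$, the same holds with $\s(b_1\cdots b_k)\rhd c$ in place of $(b_1\cdots b_k)\rhd c$.
\end{Theorem}

For a field of characteristic zero, the symmetrised version is the main theorem of \cite{MKS}.

\begin{Theorem}\label{th:sub}
Let $K$ be a field of characteristic different from $2$. Every subalgebra $A$ of $\LAT(\cC)$ is freely generated, as a LAT algebra, by some subset $Y\subset A$. Hence $\cB(Y)$ is a basis of $A$. Moreover $A_J$ is a free Lie algebra.

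Over every other nonzero commutative ring, some free LAT algebra has a subalgebra that is not free.
\end{Theorem}

The subalgebra need not be graded or finitely generated.

\subsection{Independence on symmetric spaces}

In all geometric statements $K=\RR$, and $\cB$ is the symmetrised basis. Given $a\in\LAT(\cC)$ and vector fields $f=(f_c)_{c\in\cC}$ on $M$, substitution gives a vector field $a(f)$. For $b\in\cB$ we call $b(f)$ an \emph{elementary differential}. We say that $a$ \emph{vanishes on $M$} if $a(f)=0$ for all $f$. The basis is \emph{independent} on a class of spaces if no nonzero $a$ vanishes on all of them.

\begin{Theorem}\label{th:crit}
Let $\mathcal K$ be a class of locally symmetric spaces and let $\cC\neq\varnothing$. The following are equivalent.
\begin{enumerate}\itemsep=0pt
\item[\rm(i)] $\cB(\cC)$ is independent on $\mathcal K$.
\item[\rm(ii)] The Lie triple systems $T_oM$, $M\in\mathcal K$, satisfy no common nonzero polynomial identity.
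\item[\rm(iii)] For every finite $\cB'\subset\cB$ there are $M\in\mathcal K$, $o\in M$ and $f$ such that the vectors $b(f)(o)$, $b\in\cB'$, are linearly independent.
\end{enumerate}
\end{Theorem}

Let $\delta(M)$ be the least $n$ such that a nonzero element of order $n$, in any number of colours, vanishes on $M$. Below the order $\delta(M)$, two series of elementary differentials agree on $M$ for all $f$ only if their coefficients agree. If $M$ is Riemannian, let $r(M)$ be the largest rank of a non-flat irreducible factor in its local de Rham decomposition, with $r(M)=0$ if $M$ is flat.

\begin{Theorem}\label{th:rank}
Every Riemannian locally symmetric space $M$ satisfies
\[
2\,r(M)\le\delta(M)\le48\,r(M)+291 .
\]
For any $\cC\ne\varnothing$, the basis $\cB(\cC)$ is independent on a class of such spaces if and only if $r$ is unbounded on the class.
\end{Theorem}

Thus the basis is independent on the spaces of positive definite matrices, and on the Grassmannians taken together. It is not independent on the Grassmannians of $k$-planes for a fixed $k$, even if all products of these are allowed. The linear growth in Theorem~\ref{th:rank} is optimal. We do not claim that the constants are, and we do not determine $\delta(M)$ exactly.

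\subsection{A basis for spheres and hyperbolic spaces}

A \emph{spherical monomial} is an expression
\begin{equation}\label{eq:mon}
m=\langle t_1,t_2\rangle\cdots\langle t_{2k-1},t_{2k}\rangle\,t_0,\qquad k\ge0,
\end{equation}
where the $t_i$ are ordinary non-planar rooted trees coloured by $\cC$, and the symbols $\langle t,t'\rangle=\langle t',t\rangle$ commute. Its \emph{type} is the multiset of the pairs (colour, number of children) over all its vertices. The type determines $k$. Let $N$ be the vector space with these monomials as a basis. Expanding all brackets by the rule
\begin{equation}\label{eq:sph}
[x,y,z]=\langle y,z\rangle x-\langle x,z\rangle y
\end{equation}
gives a linear map $e\colon\LAT(\cC)\to N$, defined precisely in Section~\ref{sec:sphere}.

\begin{Theorem}\label{th:sphere}
An element of $\LAT(\cC)$ vanishes on all round spheres if and only if it lies in $\ker e$. The same holds for the real hyperbolic spaces. Fix one monomial of each type. Then $\LAT(\cC)/\ker e\cong\operatorname{Im}e$ has a basis consisting of
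\begin{itemize}\itemsep=0pt
\item the non-planar rooted trees, and
\item the differences $m-m_0$, where $m$ is a monomial with $k\ge1$ and $m_0\neq m$ is the fixed monomial of its type.
\end{itemize}
\end{Theorem}

For one colour the dimensions begin as follows. The generating functions are given at the end of Section~\ref{sec:sphere}.
\[
\begin{array}{l|cccccccc}
\text{order}&1&2&3&4&5&6&7&8\\\hline
\LAT(\cC)&1&1&2&5&13&34&96&273\\
\LAT(\cC)/\ker e&1&1&2&5&13&33&89&231
\end{array}
\]
(The entry $273$ is printed as $263$ in \cite{MKS}.) So the first relation for one vector field $f$ that holds on all spheres has order $6$. With $g=f\rhd f$ and $h=g\rhd f$, it reads
\[
([g,f,f]\rhd f)\rhd f-[h,f,f]\rhd f=[g,f,h]-[h,f,g].
\]
Indeed, both sides expand to $\langle f,h\rangle g-\langle f,g\rangle h$.

\section{A flat connection on the Lie envelope}\label{sec:env}

In this section $K$ is arbitrary. We regard each Lie algebra as a Lie triple system with $[x,y,z]=-[[x,y],z]$.

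\subsection{Lie envelopes and Hall sets}

For a Lie triple system $T$, let $\g(T)$ be the quotient of the free Lie algebra on the module $T$ by the relations $[[x,y],z]=-[x,y,z]$. Homomorphisms of triple systems from $T$ to a Lie algebra extend uniquely to $\g(T)$, and derivations of $T$ extend uniquely to derivations of $\g(T)$. The map $T\to\g(T)$ is injective, because $T$ embeds in Jacobson's Lie algebra $R(T,T)\oplus T$, with $[x,y]=-R(x,y)$ and $[D,x]=Dx$ \cite{Jacobson}. Therefore
\[
\g(T)=[T,T]\oplus T
\]
is $\mathbb Z_2$-graded with odd part $T$, and its abelianisation is $T/[T,T,T]$. The universal properties give $\g(\LTS(S))=\Lie(S)$. So $\LTS(S)$ is the odd part of $\Lie(S)$, and it embeds in the free associative algebra on $S$.

\begin{Lemma}\label{lem:hall}
$H(S)$ is a basis of $\LTS(S)$ over every commutative ring.
\end{Lemma}

\begin{proof}
A binary Hall set is a totally ordered set of brackets containing the letters, such that $[u,v]>v$ for each bracket in the set, and such that $[u,v]$ belongs to the set exactly when $u$ and $v$ do, $u>v$, and $u$ is a letter or $u=[u',u'']$ with $u''\le v$. Every such set is a basis of $\Lie(S)$ over $\mathbb Z$, hence over $K$. This is \cite[Theorem~4.9]{Reu}, with the ordering reversed.

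Construct such a set by induction on length. Put all words of odd length before all words of even length, and order each class by length first. The requirement $[u,v]>v$ holds: if $v$ is even, then $u>v$ is even, and so is $[u,v]$. In an odd Hall word $[p,w]$, the inequality $p>w$ forces $p$ to be even and $w$ to be odd. Writing $p=[u,v]$, we have $v\le w$, so $v$ and $u$ are odd. The Hall conditions on $[[u,v],w]$ are now those of Definition~\ref{def:hall}. If we order the odd words as in $H(S)$, they are therefore exactly the elements of $H(S)$, up to sign.
\end{proof}

For a module $P$ we also write $\Lie(P)$ for the free Lie algebra on $P$.

\begin{Lemma}\label{lem:ab}
Let $P$ and $P'$ be positively graded modules, and let $\varphi\colon\Lie(P')\to\Lie(P)$ be a homomorphism preserving degrees. If the induced map of abelianisations $P'\to P$ is bijective in degrees $\le n$, then so is $\varphi$.
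\end{Lemma}

\begin{proof}
The lower central series is a finite filtration in each degree. The associated graded map of $\varphi$ is obtained by applying the functor $\Lie$ to $P'\to P$.
\end{proof}

\subsection{The flat connection}

Let $A$ be a LAT algebra. Extend each $L_x$ to a derivation of $\g(A)$, and put
\[
\rho(x)=L_x+\ad x,\qquad x\in A.
\]
This is an algebraic form of the flat Cartan connection of a symmetric space. Related uses of the $\mathbb Z_2$-graded envelope are found in \cite{GS} and \cite[Section~8]{MKS}.

\begin{Lemma}\label{lem:flat}
The map $\rho$ is an action of $A_J$ on $\g(A)$ by derivations, and
\begin{equation}\label{eq:cross}
\rho(x)y-\rho(y)x=[x,y]_J+2[x,y],\qquad x,y\in A.
\end{equation}
\end{Lemma}

\begin{proof}
The derivations $[L_x,L_y]-L_{[x,y]_J}$ and $-\ad[x,y]$ agree on $A$, so they are equal. Since $[L_x,\ad y]=\ad(x\rhd y)$, we get
\[
[\rho(x),\rho(y)]=[L_x,L_y]+\ad[x,y]_J+\ad[x,y]=\rho([x,y]_J).
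\]
Equation \eqref{eq:cross} is immediate.
\end{proof}

The next proposition is the key to the algebraic results. Its pre-Lie counterpart is the fact that a free pre-Lie algebra is a free module over its commutator Lie algebra \cite{CL}. We write $U(\cdot)$ for the enveloping algebra.

\begin{Proposition}\label{prop:key}
Let $F=\LAT(\cC)$, and let $P=U(F_J)\otimes K\cC$ be the free $F_J$-module on $\cC$. The map $u\otimes c\mapsto\rho(u)c$ extends to an $F_J$-equivariant isomorphism of Lie algebras
\[
\psi\colon\Lie(P)\longrightarrow\g(F).
\]
\end{Proposition}

\begin{proof}
Put $\fn=\Lie(P)$, and let $\lambda$ be the action of $F_J$ on $\fn$ by derivations that extends the action on $P$. By Lemma~\ref{lem:flat}, $\psi$ is a well defined equivariant homomorphism. To find its inverse, define a product on $F\oplus\fn$ by
\[
(x,a)\rhd(y,b)=\big(x\rhd y,\ \lambda(x)b-[a,b]\big).
\]
Its commutator is $([x,y]_J,\ \lambda(x)b-\lambda(y)a-2[a,b])$. Hence $R((x,a),(y,b))$ acts on $F$ as $R(x,y)$, and on $\fn$ as
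\[
[\lambda(x)-\ad a,\lambda(y)-\ad b]-\lambda([x,y]_J)+\ad\big(\lambda(x)b-\lambda(y)a-2[a,b]\big)=-\ad[a,b].
\]
So the triple bracket is that of the direct product of the triple systems $F$ and $\fn$. Left multiplication by $(x,a)$ is $L_x\oplus(\lambda(x)-\ad a)$, which is a derivation of it. Thus $F\oplus\fn$ is a LAT algebra.

By freeness, $c\mapsto(c,1\otimes c)$ extends to a homomorphism $x\mapsto(x,\varphi(x))$. The map $\varphi\colon F\to\fn$ preserves triple brackets, so it extends to a Lie homomorphism $\varphi\colon\g(F)\to\fn$. For $x,y\in F$,
\[
\varphi(\rho(x)y)=\varphi(x\rhd y)+[\varphi(x),\varphi(y)]=\lambda(x)\varphi(y).
\]
Since $F$ generates $\g(F)$, the map $\varphi$ is equivariant. Both $\varphi\psi$ and $\psi\varphi$ are equivariant Lie endomorphisms that fix $\cC$. The first is therefore the identity. The elements of $F$ fixed by the second form a subalgebra, because $x\rhd y=\rho(x)y-[x,y]$. So the second is the identity as well.
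\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:basis}]
Passing to abelianisations in Proposition~\ref{prop:key} gives an isomorphism
\[
P\longrightarrow F/[F,F,F],\qquad x_1\cdots x_k\otimes c\longmapsto L_{x_1}\cdots L_{x_k}c .
\]
We prove by induction on $n$ that the natural map $\Lie(S)\to\g(F)$ is bijective in degrees $\le n$. This map preserves parity. By Lemma~\ref{lem:hall}, the claim for $n$ therefore implies that $\cB$ is a basis of $F$ in degrees $\le n$.

Assume the claim for $n-1$. Then $F_J/F_{\ge n}$ is a free $K$-module on the elements of $\cB$ of order $<n$, and its enveloping algebra agrees with $U(F_J)$ in degrees $<n$. By the Poincar\'e--Birkhoff--Witt (PBW) theorem, the elements $b_1\cdots b_k\otimes c$ with $b_1\le\dots\le b_k$ form a basis of $P$ in degrees $\le n$. By \eqref{eq:word}, the class of $(b_1\cdots b_k)\rhd c$ in $P$ is $b_1\cdots b_k\otimes c$ plus terms with fewer than $k$ factors in $U(F_J)$. The same holds for $\s(b_1\cdots b_k)\rhd c$ when it is defined. Hence $S$ maps to a basis of $P$ in degrees $\le n$. Since $\g(F)\cong\Lie(P)$, Lemma~\ref{lem:ab} completes the induction.
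\end{proof}

\section{Proof of Theorem~\ref{th:sub}}\label{sec:sub}

We use two standard facts over a field; see \cite{Weibel,Cohn}.
\begin{enumerate}\itemsep=0pt
\item[(a)] A positively graded Lie algebra is free on homogeneous elements if and only if its trivial module has a free resolution of length at most one. (By Hopf's formula, the second homology is the space of minimal relations.) By PBW, this property passes to graded subalgebras.
\item[(b)] Submodules of free modules over a free associative algebra are projective. A positively graded projective module over a connected graded algebra has a homogeneous basis.
\end{enumerate}

\subsection{Fields of characteristic different from two}

Let $K$ be such a field, $F=\LAT(\cC)$ and $\g=\g(F)$. Form the semidirect product $G=\g\rtimes_\rho F_J$, with its inclusion $\iota\colon F_J\to G$. Consider the left $G$-module
\[
E=U(G)/U(G)\iota(F)\cong U(\g).
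\]
Here $\g$ acts by left multiplication, and $\iota(x)$ acts by the derivation extending $\rho(x)$. By Proposition~\ref{prop:key}, $U(\g)$ is the tensor algebra on $P$. Its augmentation ideal is therefore
\begin{equation}\label{eq:Eplus}
E^+\cong U(\g)\otimes P=U(\g)\otimes U(F_J)\otimes K\cC\cong U(G)\otimes K\cC .
\end{equation}
That is, $E^+$ is the free $G$-module on $\cC$. By PBW it is a free module over every Lie subalgebra of $G$.

\begin{Proposition}\label{prop:freeLie}
The Lie algebra $F_J$ is free on homogeneous elements.
\end{Proposition}

\begin{proof}
Put $\iota'(x)=\iota(x)-2x$, where the last $x$ lies in $F\subset\g$. By \eqref{eq:cross},
\[
[\iota'(x),\iota'(y)]=\iota([x,y]_J)-2\big([x,y]_J+2[x,y]\big)+4[x,y]=\iota'([x,y]_J).
\]
So $\iota'$ is a second embedding of $F_J$ in $G$. Since $2\ne0$, we have $\iota'(F)\cap\iota(F)=0$. Choose an ordered basis of $G$ that begins with a basis of $\iota'(F)$ and ends with a basis of $\iota(F)$. The PBW theorem then shows that $E$ is a free module over $\iota'(F)$. Hence
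\[
0\longrightarrow E^+\longrightarrow E\longrightarrow K\longrightarrow0
\]
is a free resolution of the trivial module of $\iota'(F)\cong F_J$, and (a) applies.
\end{proof}

\begin{Proposition}\label{prop:graded}
Every graded subalgebra $A\subset F$ is a free LAT algebra on homogeneous elements.
\end{Proposition}

\begin{proof}
The space $\fa=[A,A]\oplus A$ is a graded Lie subalgebra of $\g$, and it is stable under $\rho(A)$. By (a) and Propositions~\ref{prop:key} and~\ref{prop:freeLie}, both $\fa$ and $A_J$ are free Lie algebras on homogeneous elements.

\emph{Step 1. The $A_J$-module $\fa/[\fa,\fa]=A/[A,A,A]$ is free.} By \eqref{eq:Eplus}, $E^+$ is a free module over $\fa\rtimes A_J$. So $E^+/\fa E^+$ is a free module over $A_J$. The inclusion $\fa\subset E^+$ induces a map of $A_J$-modules
\[
\fa/[\fa,\fa]\longrightarrow E^+/\fa E^+ .
\]
This map is injective. Indeed, by PBW the augmentation ideal $U(\fa)^+$ is a direct summand of the $\fa$-module $E^+$, and $U(\fa)^+/\fa U(\fa)^+=\fa/[\fa,\fa]$. Since $U(A_J)$ is a free associative algebra, (b) gives a set $Y\subset A$ of homogeneous elements whose classes form a $U(A_J)$-basis of $\fa/[\fa,\fa]$.

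\emph{Step 2. The set $Y$ generates $A$ freely.} Grade $F'=\LAT(Y)$ by giving each $y\in Y$ its degree in $F$. The natural homomorphism $\pi\colon F'\to A$ extends to a Lie homomorphism $\tilde\pi\colon\g(F')\to\fa$. This map preserves degree and parity, and $\tilde\pi\rho(x)=\rho(\pi x)\tilde\pi$. By Proposition~\ref{prop:key} for $F'$ and by Step~1, it induces on abelianisations the map
\[
U(\pi)\otimes\mathrm{id}\colon\ U(F'_J)\otimes KY\longrightarrow U(A_J)\otimes KY .
\]
Suppose that $\pi$ is bijective in degrees $<n$. Then so is $U(\pi)$. The elements of $Y$ have positive degree, so the displayed map is bijective in degrees $\le n$. By Lemma~\ref{lem:ab} the same holds for $\tilde\pi$, and hence for its odd part $\pi$. By induction, $\pi$ is an isomorphism.
\end{proof}

Now let $A\subset F$ be any subalgebra. The top degree components of its elements span a graded subalgebra $\operatorname{gr}A\subset F$. By Proposition~\ref{prop:graded} this is free on homogeneous elements. Choose for each of them an element of $A$ having it as top component, and let $Y$ be the set of chosen elements. Give each $y\in Y$ the degree of its top component. The homomorphism $\LAT(Y)\to A$ preserves the increasing filtrations by degree, and its associated graded map is an isomorphism. So it is an isomorphism. Proposition~\ref{prop:freeLie}, applied to $\LAT(Y)$, shows that $A_J$ is free. This proves the first part of Theorem~\ref{th:sub}.

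\subsection{Fields of characteristic two}

\begin{Lemma}\label{lem:two}
In a LAT algebra $A$ over a field of characteristic $2$, the operators
\[
Q_xz=x\rhd(x\rhd z)+(x\rhd x)\rhd z+[z,x,x],\qquad x\in A,
\]
commute with each other.
\end{Lemma}

\begin{proof}
Put $q_x=x^2+x\rhd x\in U(A_J)$. In characteristic $2$ we have $\rho(x)^2=L_x^2+\ad(x\rhd x)+(\ad x)^2$. So $\rho(q_x)=L_x^2+L_{x\rhd x}+(\ad x)^2$, which restricts to $Q_x$ on $A$. It suffices to show that $w=[q_x,q_y]$ is zero.

In $U(A_J)$ we have $[x^2,u]=[x,[x,u]]$ for all $u$, and it follows that $w\in A_J$. By \eqref{eq:cross}, the action $\rho$ extends to $\g(A)\oplus K\epsilon$, where $\epsilon$ is a new vector and $\rho(x)\epsilon=x$. Then $\rho(q_x)\epsilon=\rho(x)x+x\rhd x=0$ for every $x$. Hence $w=\rho(w)\epsilon=0$.
\end{proof}

Let $A\subset\LAT(x,y,z)$ be generated by $x$, $y$, $u=Q_xz$ and $v=Q_yz$. By Proposition~\ref{prop:key}, the classes of $u$ and $v$ modulo triple brackets are $q_x\otimes z$ and $q_y\otimes z$, which are linearly independent. The elements of $A\rhd A$ have no terms of order $1$, and their terms involving $z$ have order at least $4$. Thus $A/(A\rhd A)$ has dimension $4$. If $A$ were free, it would have rank $4$.

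Let $F'$ be the free algebra on four symbols $x,y,u,v$. By Lemma~\ref{lem:two}, the surjection $F'\to A$ kills $Q_yu+Q_xv$. This element of $F'$ is nonzero, because its class modulo triple brackets is $q_y\otimes u+q_x\otimes v$. If $A$ were free, $F'$ would therefore have a surjective endomorphism that is not injective. But a surjective endomorphism is bijective on each finite dimensional quotient $F'/F'_{\ge n}$, so it is injective. Hence $A$ is not free.

\subsection{Rings that are not fields}

Let $\alpha\ne0$ be a non-unit of $K$, and let $A=\alpha\LAT(\{c\})$. If $A$ were free, then $A$ and $A/(A\rhd A)$ would be free $K$-modules, by Theorem~\ref{th:basis}. If $\alpha$ is a zero divisor, then $A\neq0$ has a nonzero annihilator. Otherwise, $\alpha(c\rhd c)$ has a nonzero class in $A/(A\rhd A)$ that is killed by $\alpha$. In both cases $A$ is not free, and Theorem~\ref{th:sub} is proved.\qed

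\section{Elementary differentials}\label{sec:elem}

From now on $K=\RR$ and $F=\LAT(\cC)$. Let $T$ be a Lie triple system, and let $j=(j_c^k)_{c\in\cC,\,k\ge0}$ be a family of symmetric multilinear maps $T^k\to T$. By Theorem~\ref{th:basis} and induction on the order, there is a unique homomorphism of triple systems $\varepsilon_j\colon F\to T$ such that
\begin{equation}\label{eq:eps}
\varepsilon_j\big(\s(a_1\cdots a_k)\rhd c\big)=j_c^k(\varepsilon_ja_1,\dots,\varepsilon_ja_k),\qquad a_i\in F.
\end{equation}
Each value $\varepsilon_j(a)$ depends on finitely many of the $j_c^k$.

\begin{Lemma}\label{lem:jet}
Let $T=T_oM$. Then $a(f)(o)=\varepsilon_j(a)$, where $j_c^k$ is the symmetrisation of $\nabla^kf_c$ at $o$. Any finitely many of these maps can be prescribed. Hence $a$ vanishes on $M$ if and only if $\varepsilon_j(a)=0$ for all $j$.
\end{Lemma}

\begin{proof}
The first claim holds because $R$ and $\nabla^kf_c$ are tensors. For the second, define $f_c(\exp_ov)$, for small $v$, as the parallel transport of the finite sum $\sum_kj_c^k(v,\dots,v)/k!$ along the geodesic $\exp_o(tv)$. Extend $f_c$ to $M$ by a cut-off function. Differentiating $k$ times along the geodesic gives $(\nabla^kf_c)(v,\dots,v)=j_c^k(v,\dots,v)$. The last claim follows, as all tangent triple systems of $M$ are isomorphic.
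\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:crit}]
Clearly (iii) implies (i). If the systems $T_oM$ have a common nonzero identity, substitute distinct elements of the infinite set $S$ for its variables. The result is nonzero by Theorem~\ref{th:basis}, and it vanishes on every $M\in\mathcal K$. So (i) implies (ii).

Assume (ii). We may suppose that $\cB'=\{b_1,\dots,b_p\}$ consists of all basis elements of order $\le n$ in a finite set of colours. They are Hall words in $S'=S\cap\cB'$. In the free triple system on $S'$ and new letters $y_1,\dots,y_p,z$, consider the Capelli type polynomial
\[
q=\sum_{\sigma\in S_p}\sgn(\sigma)\,R(b_{\sigma(1)},y_1)\cdots R(b_{\sigma(p)},y_p)z .
\]
Expand $q$ in the free associative algebra. Keep the words that end in $z$ and in which every $y_i$ directly follows a letter of $S'$. What remains is $\pm\sum_\sigma\sgn(\sigma)\,b_{\sigma(1)}y_1\cdots b_{\sigma(p)}y_pz$. This is nonzero because the $b_i$ are linearly independent. So $q\ne0$.

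By (ii), $q$ has a nonzero value in some $T=T_oM$. Since $q$ is alternating in the $b_i$, we obtain a homomorphism $\varepsilon\colon\LTS(S')\to T$ for which the vectors $\varepsilon(b_i)$ are linearly independent. The monomials in these vectors are then independent in the symmetric algebra of $T$. So we can choose $j$ with
\[
j_c^k(\varepsilon b_{i_1},\dots,\varepsilon b_{i_k})=\varepsilon\big(\s(b_{i_1}\cdots b_{i_k})\rhd c\big)
\]
whenever the tree on the right lies in $S'$. By induction on the order, $\varepsilon_j=\varepsilon$ on $\cB'$. Lemma~\ref{lem:jet} now gives (iii).
\end{proof}

\section{Proof of Theorem~\ref{th:rank}}\label{sec:rank}

Let $M$ be Riemannian, $T=T_oM$ and $r=r(M)$. We use the structure theory and the classification of symmetric spaces as presented in \cite{Helgason}. The system $T$ is a direct product of a system with zero bracket and the systems of the non-flat irreducible factors. Passing between compact and non-compact type changes only the sign of the bracket.

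\subsection{The lower bound}

We may assume $r\ge1$. Let $\Sym_r$ be the space of real symmetric $r\times r$ matrices.

\begin{Lemma}\label{lem:sym}
$T$ contains a subsystem isomorphic to $\Sym_r$ with the bracket $\kappa[[x,y],z]$, where $\kappa=\pm1$.
\end{Lemma}

\begin{proof}
Up to sign, the system of an irreducible factor of rank $r$ is the $(-1)$-eigenspace $\mathfrak p$ of a Cartan involution $\theta$ of a real simple Lie algebra. The restricted root system of a maximal abelian subspace $\mathfrak t\subset\mathfrak p$ is irreducible of rank $r$. It contains roots $\alpha_1,\dots,\alpha_{r-1}$ with Cartan matrix $A_{r-1}$ such that no $\alpha_i-\alpha_j$ is a root. In type $F_4$ take the long roots $\epsilon_1-\epsilon_2$, $\epsilon_2-\epsilon_3$, $\epsilon_3-\epsilon_4$. In every other type, omit one suitable simple root.

Choose root vectors $e_i$ for the $\alpha_i$, scaled so that with $f_i=-\theta e_i$ the element $[e_i,f_i]\in\mathfrak t$ is the coroot of $\alpha_i$. Then $[e_i,f_j]=0$ for $i\neq j$, and the remaining Serre relations follow from the representation theory of $\mathfrak{sl}_2$. So the $e_i$ and $f_i$ generate $\mathfrak{sl}_r(\RR)$. Adjoin a nonzero element of $\mathfrak t$ killed by all $\alpha_i$. This gives a copy of $\mathfrak{gl}_r(\RR)$ on which $\theta x=-x^{\mathsf T}$. Its intersection with $\mathfrak p$ is $\Sym_r$.
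\end{proof}

Let $a\ne0$ have order $n\le2r-1$. We show that $a$ does not vanish on $M$, by adapting to trees the staircase argument for matrix identities \cite{AL}. By scaling the vector fields and polarising, we may assume that $a$ is multilinear in the colours $1,\dots,n$.

\emph{Step 1. Shapes.} Let $b\in\cB$ be multilinear in these colours. It is assembled from Hall words, namely $b$ itself and the branches of the trees occurring in it. The root colours of the letters of one such word form a \emph{block}. The blocks have odd size and partition $\{1,\dots,n\}$. The block of $b$ itself is the \emph{outer} block. Every other block has a \emph{parent}, the colour of the root to which its branch is attached. We call these data the \emph{shape} of $b$.

Replacing letters by their root colours turns the word of a block $\beta$ into a multilinear element $h_\beta\in\LTS(\beta)$. Expand it as an associative polynomial, using the bracket $\kappa[[x,y],z]$. For a fixed shape, $b$ is recovered from $\bigotimes_\beta h_\beta$ by a linear map. So $a$ determines a tensor $a_\tau$ for each shape $\tau$, and some $a_\tau$ is nonzero.

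Fix such a $\tau$, with blocks $\beta_1,\dots,\beta_m$, where $\beta_1$ is outer. Fix a tensor product of words $w_1\otimes\dots\otimes w_m$ whose coefficient $\gamma$ in $a_\tau$ is nonzero. Renumber the colours so that the concatenation $w_1\cdots w_m$ is $12\cdots n$. Put
\[
n_l=|\beta_1|+\dots+|\beta_l|,\qquad p_l=\lfloor n_l/2\rfloor+1\le r,\qquad 0\le l\le m .
\]

\emph{Step 2. The choice of $j$.} In $\Sym_r\subset T$ put
\[
v_{2i-1}=E_{ii},\qquad v_{2i}=E_{i,i+1}+E_{i+1,i},
\]
where the $E_{ij}$ are the matrix units. Let $\xi_l$ be a linear form on $T$ that restricts on $\Sym_r$ to the $(p_{l-1},p_l)$ entry. If the blocks of $\tau$ with parent $i$ are $\beta_{l_1},\dots,\beta_{l_k}$, set
\[
j_i^k(x_1,\dots,x_k)=\sum_{\sigma\in S_k}\xi_{l_1}(x_{\sigma(1)})\cdots\xi_{l_k}(x_{\sigma(k)})\,v_i ,
\]
and set $j_i^{k'}=0$ for $k'\ne k$. For a multilinear $b\in\cB$ of any shape, \eqref{eq:eps} gives
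\begin{equation}\label{eq:value}
\xi_1(\varepsilon_jb)=\sum\ \prod_{l=1}^m\xi_l\big(h_{\beta'_l}(v)\big).
\end{equation}
The sum runs over the enumerations $\beta'_1,\dots,\beta'_m$ of all blocks of $b$ in which $\beta'_1$ is outer and $\beta'_l$ has the same parent as $\beta_l$ for $l>1$. It may be empty.

\emph{Step 3. Only one term survives.} Consider the graph on $\{1,\dots,r\}$ in which edge $2i-1$ is a loop at $i$ and edge $2i$ joins $i$ to $i+1$. The $(p,q)$ entry of a product of distinct $v_i$ is $1$ if the corresponding edges form a walk from $p$ to $q$, and $0$ otherwise. A walk in this graph without repeated edges cannot turn back. If $p\le q$, it therefore stays between $p$ and $q$ and uses its edges in increasing order.

Suppose that a term of \eqref{eq:value} is nonzero. Then each $\beta'_l$ is the edge set of such a walk from $p_{l-1}$ to $p_l$. The set $X_l=\beta'_1\cup\dots\cup\beta'_l$ contains only edges $\le2p_l-1$, and its complement in $\{1,\dots,n\}$ contains only edges $\ge2p_l-1$. So $X_l$ is $\{1,\dots,2p_l-2\}$ or $\{1,\dots,2p_l-1\}$. The same is true of $\{1,\dots,n_l\}$. All blocks have odd size, so $|X_l|\equiv l\equiv n_l$ modulo $2$, and the two sets are equal.

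It follows that $\beta'_l=\beta_l$ for all $l$, so $b$ has shape $\tau$. Moreover $\xi_l(h_{\beta_l}(v))$ is the coefficient of the increasing word $w_l$ in $h_{\beta_l}$. Summing over the terms of $a$, we get $\xi_1(\varepsilon_ja)=\gamma\ne0$. By Lemma~\ref{lem:jet}, $\delta(M)\ge2r$.

\subsection{The upper bound}

The dimension of $T$ is not bounded in terms of $r$, even when $M$ is irreducible. We therefore need an identity that depends on only one side of a block matrix. An endomorphism of $W=W_+\oplus W_-$ is \emph{odd} if it maps each summand into the other.

\begin{Lemma}\label{lem:PI}
For every $d\ge1$ there is a nonzero real multilinear Lie polynomial $\Pi_d$ of degree $24d-9$ that vanishes on the odd endomorphisms of every complex space $W_+\oplus W_-$ with $\dim W_+\le d$.
\end{Lemma}

The proof is in Appendix~\ref{app:PI}. Since its degree is odd, $\Pi_d$ lies in a free Lie triple system.

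Up to a nonzero scalar factor in the bracket, the system of each classical irreducible space of rank $s$ embeds in the odd endomorphisms of a space with $\dim W_+\le2s+2$. It suffices to go through the spaces of compact type.
\begin{itemize}\itemsep=0pt
\item For the real, complex and quaternionic Grassmannians of rank $s$, use the defining complex representation. Here $\dim W_+$ is $s$, $s$ and $2s$ respectively.
\item For $Sp(s)/U(s)$ and for $SO(2m)/U(m)$, where $s=\lfloor m/2\rfloor$, use the defining representation again. Here $\dim W_+$ is $s$ and $m$ respectively.
\item For $SU(s+1)/SO(s+1)$, $SU(2s+2)/Sp(s+1)$ and the groups $SU(s+1)$, $SO(2s)$, $SO(2s+1)$, $Sp(s)$, the system consists of complex square matrices of size at most $2s+2$. Use $x\mapsto\left(\begin{smallmatrix}0&x\\x&0\end{smallmatrix}\right)$.
\end{itemize}
So $\Pi_{2r+2}$, of degree $48r+39$, vanishes on the classical factors of $T$ and on the flat factor. The exceptional irreducible spaces have dimension at most $248$. Their systems therefore satisfy the nonzero identity
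\[
\Pi'=\sum_{\sigma\in S_{250}}\sgn(\sigma)\,\ad x_{\sigma(1)}\cdots\ad x_{\sigma(250)}\,z ,
\]
of degree $251$. Write $\Pi_{2r+2}$ and $\Pi'$ in disjoint variables, and let $w$ be one more variable. Then $[\Pi_{2r+2},\Pi',w]$ vanishes on $T$ and has degree $48r+291$. It is nonzero, since its associative expansion contains the words of $\Pi_{2r+2}\Pi'w$ without cancellation. Take its variables as colours. As $\cC\subset S$, it is a nonzero element of $\LAT(\cC)$ by Theorem~\ref{th:basis}. Hence $\delta(M)\le48r+291$.

Finally, if $r$ is unbounded on a class, the lower bound shows that $\cB(\cC)$ is independent on it. If $r\le r_0$ on the class, then $[\Pi_{2r_0+2},\Pi',w]$ is a common identity of its tangent systems. By Theorem~\ref{th:crit}, independence then fails for every $\cC\neq\varnothing$.\qed

\section{Proof of Theorem~\ref{th:sphere}}\label{sec:sphere}

Let $V$ be the span of the non-planar coloured rooted trees, and let $O$ be the polynomial ring in the symbols $\langle t,t'\rangle$. Then $N=O\otimes V$. Extend $\langle\,,\,\rangle$ to an $O$-bilinear form on $N$. Formula \eqref{eq:sph} makes $N$ a Lie triple system. Let $B_c^k\colon N^k\to N$ be the $O$-multilinear map that attaches $k$ trees to a new root of colour $c$. We define $e=\varepsilon_B$ by \eqref{eq:eps}.

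\emph{Step 1. The kernel.} Let $M$ have metric $g$ and constant curvature $\kappa=\pm1$. The bracket of $T=T_oM$ is \eqref{eq:sph} for the form $\kappa g$. Given $j$, define $\eta_j\colon N\to T$ on trees by
\[
\eta_jB_c^k(t_1,\dots,t_k)=j_c^k(\eta_jt_1,\dots,\eta_jt_k),
\]
and extend it to $N$ by substituting $\kappa g(\eta_jt,\eta_jt')$ for $\langle t,t'\rangle$. By the uniqueness in \eqref{eq:eps}, $\varepsilon_j=\eta_je$. So $\ker e$ vanishes on $M$.

Conversely, let $e(a)=\sum_tp_tt\ne0$ with $p_t\in O$. Take a finite set of trees that contains all trees appearing in this expression and is closed under taking branches. If $\dim M$ is large, $j$ can be chosen so that $\eta_j$ takes any prescribed linearly independent values on this set, as in the proof of Theorem~\ref{th:crit}. The Gram matrices of such values fill the open set of positive definite matrices. We can therefore make some $p_t$ nonzero, and then $\varepsilon_j(a)\ne0$.

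\emph{Step 2. The image is contained in the span $N'$ of the proposed basis.} The proposed basis is clearly linearly independent. Let $\mu$ be the linear map from $N$ to the polynomial ring $\RR[X_{c,k}]$ that sends a spherical monomial to its type, written as a monomial. Let $N_+$ be the span of the monomials \eqref{eq:mon} with $k\geq1$. Then
\[
N'=V\oplus(N_+\cap\ker\mu).
\]
We have $\mu(\langle y,z\rangle x)=\mu(x)\mu(y)\mu(z)$, so every triple bracket lies in $N_+\cap\ker\mu$. We also have $\mu B_c^k(x_1,\dots,x_k)=X_{c,k}\,\mu(x_1)\cdots\mu(x_k)$, so the maps $B_c^k$ preserve $N'$. Hence $I=\operatorname{Im}e$ lies in $N'$.

\emph{Step 3. The image contains $N'$.} The space $I$ contains $V$, and it is closed under the bracket and the maps $B_c^k$. Expanding the inner brackets by \eqref{eq:sph} gives
\[
[[x,u,u],y,z]+[x,[y,u,u],z]+[[x,y,u],u,z]=2\langle u,u\rangle[x,y,z].
\]
Polarising in $u\in V$, we see that the span $[I,I,I]\subset I$ is an $O$-module. So $p[x,y,z]\in I$ for all $p\in O$ and all trees $x,y,z$. Let $t(x)$ be a tree with a distinguished subtree $x$, and let $t(y)$ be the result of replacing $x$ by $y$. Here a \emph{subtree} is a vertex together with all its descendants. Applying the maps $B_c^k$ repeatedly to $p[x,y,z]$, we obtain
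\[
p\langle y,z\rangle\,t(x)-p\langle x,z\rangle\,t(y)\in I .
\]
Modulo $I$, we may thus exchange any subtree of $t_0$ in \eqref{eq:mon} with any $t_i$, $i\ge1$. The exchanges of $t_0$ itself generate all permutations of $t_0,\dots,t_{2k}$. So the class of $m$ depends only on the forest $t_0t_1\cdots t_{2k}$, and it does not change when a subtree of one tree is exchanged with another whole tree. By Lemma~\ref{lem:forest}, two monomials of the same type with $k\ge1$ are congruent modulo $I$. Hence $I=N'$.\qed

\medskip
For one colour, let $b(x)=\sum b_nx^n$ and $s(x)$ count $\cB$ and $S$ by order. Definition \eqref{eq:B} and Witt's formula give
\[
s(x)=x\prod_{n\ge1}(1-x^n)^{-b_n},\qquad b(x)=\sum_{m\text{ odd}}\frac1m\sum_{d\mid m}\operatorname{M\ddot ob}(d)\,s(x^d)^{m/d},
\]
where $\operatorname{M\ddot ob}$ is the M\"obius function. Let $t(x)$ count the non-planar rooted trees. The types of forests with $n$ vertices and $q$ trees correspond to the partitions of $n-q$. Writing $p$ for the partition function, the component of order $n$ of $\operatorname{Im}e$ therefore has dimension
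\[
[x^n]\ t(x)\exp\Big(\sum_{i\ge1}\frac{t(x^i)^2+t(x^{2i})}{2i}\Big)\ -\ \sum_{k\ge1}p(n-2k-1).
\]
These formulas give the table in Section~\ref{sec:results}.

\appendix

\section{An identity for odd endomorphisms}\label{app:PI}

The Amitsur--Levitzki theorem \cite{AL} states that $\sum_{\sigma\in S_{2d}}\sgn(\sigma)A_{\sigma(1)}\cdots A_{\sigma(2d)}=0$ for matrices of size at most $d$. We express it with exterior variables, following Rosset \cite{Rosset}.

\begin{proof}[Proof of Lemma~\ref{lem:PI}]
Put $m=6(2d-1)$, and let $\Lambda$ be the real exterior algebra on $\omega_1,\dots,\omega_m$. We work in the ordinary tensor product of $\Lambda$ with the free associative algebra on $x_1,y_1,\dots,x_m,y_m,z_1,z_2,z_3$. Put
\[
Z=\sum_i\omega_i[x_i,y_i],\qquad a=Z^2=\sum_{i<j}\omega_i\omega_j\big[[x_i,y_i],[x_j,y_j]\big],\qquad D=\ad a .
\]
Thus $a$ is a Lie polynomial with coefficients in the even part of $\Lambda$, which is central. The polynomial
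\[
\Phi(t_1,t_2,t_3)=\big((t_1+t_2)(t_2+t_3)(t_1+t_3)\big)^{2d-1}=\sum\phi_{ijk}\,t_1^it_2^jt_3^k
\]
is homogeneous of degree $m/2$. Hence
\begin{equation}\label{eq:Pi}
\sum\phi_{ijk}\big[[D^iz_1,D^jz_2],D^kz_3\big]=\omega_1\cdots\omega_m\,\Pi_d
\end{equation}
for a multilinear Lie polynomial $\Pi_d$ of degree $2m+3=24d-9$.

We first show that $\Pi_d\ne0$. The terms of \eqref{eq:Pi} in which $z_1,z_2,z_3$ occur in this order add up to
\[
\sum c_{k_0k_1k_2k_3}\,a^{k_0}z_1a^{k_1}z_2a^{k_2}z_3a^{k_3},
\]
where $c_{k_0k_1k_2k_3}$ is the coefficient of $u_0^{k_0}u_1^{k_1}u_2^{k_2}u_3^{k_3}$ in the nonzero polynomial $\Phi(u_0-u_1,u_1-u_2,u_2-u_3)$. Insert $z_1,z_2,z_3$ into the word $x_1y_1\cdots x_my_m$ after $4k_0$, $4(k_0+k_1)$ and $4(k_0+k_1+k_2)$ of its letters. The resulting word has coefficient $c_{k_0k_1k_2k_3}$ in $\Pi_d$.

Now substitute odd endomorphisms for the variables. Each $[x_i,y_i]$ preserves $W_+$. By the Amitsur--Levitzki theorem, $a^d=Z^{2d}$ vanishes on $\Lambda\otimes W_+$. If $u$ and $v$ are odd endomorphisms with coefficients in the even part of $\Lambda$, then $uv$ preserves $\Lambda\otimes W_+$. Every term of $D^{2d-1}(uv)$ contains a factor $a^d$, so $D^{2d-1}(uv)$ vanishes on $\Lambda\otimes W_+$.

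Expand the double commutator in \eqref{eq:Pi} into four products, and consider the sum belonging to one ordering $z_p,z_q,z_s$. Since $(t_q+t_s)^{2d-1}$ divides $\Phi$, the Leibniz rule writes this sum as a combination of terms $uD^{2d-1}(vw)$ with $u,v,w$ odd. These vanish on $\Lambda\otimes W_+$. Since $(t_p+t_q)^{2d-1}$ divides $\Phi$, the same sum is also a combination of terms $D^{2d-1}(uv)w$. These vanish on $\Lambda\otimes W_-$. So each of the four sums is zero, and $\Pi_d$ vanishes.
\end{proof}

\section{Exchanging subtrees}

\begin{Lemma}\label{lem:forest}
Two coloured forests of the same type, with at least three trees, are connected by a sequence of moves, each of which exchanges a subtree of one tree with another whole tree.
\end{Lemma}

\begin{proof}
Any two disjoint subtrees $x$ and $y$ can be exchanged by three moves. Take a tree $w$ of the forest containing neither of them. Exchange $x$ with $w$, then $y$ with $x$, and then $w$ with $y$.

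Identify the vertex sets of the two forests by a bijection that preserves colours and numbers of children. We use induction on the number of edges. If there are none, the forests are equal. Otherwise choose a vertex $v$ whose children $\ell_1,\dots,\ell_k$ in the second forest are all leaves, with $k\geq1$.

Suppose that $\ell_i$ is not a child of $v$ in the first forest. If it is a descendant of $v$, exchange it with a leaf of another tree. If the children of $v$ are still not $\ell_1,\dots,\ell_k$, exchange $\ell_i$ with a branch of $v$ that is not one of these leaves. This increases the number of the $\ell_j$ that are children of $v$. After at most $k$ such steps, $v$ has the same children in both forests. Regard $v$ together with its children as a single leaf, and apply the induction hypothesis.
\end{proof}

\begin{thebibliography}{99}\itemsep=0pt

\bibitem{AL} Amitsur S.A., Levitzki J., Minimal identities for algebras, \emph{Proc. Amer. Math. Soc.} \textbf{1} (1950), 449--463.

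\bibitem{Butcher} Butcher J.C., \emph{Numerical methods for ordinary differential equations}, 3rd ed., Wiley, 2016.

\bibitem{Chapoton} Chapoton F., Free pre-Lie algebras are free as Lie algebras, \emph{Canad. Math. Bull.} \textbf{53} (2010), 425--437, arXiv:0704.2153.

\bibitem{CL} Chapoton F., Livernet M., Pre-Lie algebras and the rooted trees operad, \emph{Int. Math. Res. Not.} \textbf{2001} (2001), 395--408.

\bibitem{Cohn} Cohn P.M., \emph{Free ideal rings and localization in general rings}, Cambridge University Press, 2006.

\bibitem{DU} Dotsenko V., Umirbaev U., An effective criterion for Nielsen--Schreier varieties, arXiv:2205.05364.

\bibitem{DZ} Dotsenko V., Zhakhayev B., A Nielsen--Schreier variety of algebras without the PBW property, arXiv:2606.00833.

\bibitem{DL} Dzhumadil'daev A., L\"ofwall C., Trees, free right-symmetric algebras, free Novikov algebras and identities, \emph{Homology Homotopy Appl.} \textbf{4} (2002), 165--190.

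\bibitem{GS} Golubchik I.Z., Sokolov V.V., Generalized operator Yang--Baxter equations, integrable ODEs and nonassociative algebras, \emph{J. Nonlinear Math. Phys.} \textbf{7} (2000), 184--197.

\bibitem{Helgason} Helgason S., \emph{Differential geometry, Lie groups, and symmetric spaces}, Academic Press, 1978.

\bibitem{Jacobson} Jacobson N., General representation theory of Jordan algebras, \emph{Trans. Amer. Math. Soc.} \textbf{70} (1951), 509--530.

\bibitem{MK} Munthe-Kaas H., Geometric integration on symmetric spaces, arXiv:2308.16012.

\bibitem{MKS} Munthe-Kaas H.Z., Stava J., Lie admissible triple algebras: the connection algebra of symmetric spaces, \emph{SIGMA} \textbf{20} (2024), 068, arXiv:2306.15582.

\bibitem{Reu} Reutenauer C., \emph{Free Lie algebras}, Oxford University Press, 1993.

\bibitem{Rosset} Rosset S., A new proof of the Amitsur--Levitski identity, \emph{Israel J. Math.} \textbf{23} (1976), 187--188.

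\bibitem{Shirshov} Shirshov A.I., Subalgebras of free Lie algebras, \emph{Mat. Sb.} \textbf{33} (1953), 441--452.

\bibitem{Stava} Stava J., The connection algebra of reductive homogeneous spaces, arXiv:2310.08310.

\bibitem{Weibel} Weibel C.A., \emph{An introduction to homological algebra}, Cambridge University Press, 1994.

\bibitem{Witt} Witt E., Die Unterringe der freien Lieschen Ringe, \emph{Math. Z.} \textbf{64} (1956), 195--216.

\end{thebibliography}

\end{document}
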